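# Exo-Higgs Baryogenesis from a Single Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the exo-Higgs model, in which $B-L$ is anomalous under a new $SU(2)_e$, can produce the observed baryon asymmetry with no additional fields or operators. One scalar doublet and one generation of exo-fermions suffice. The phase responsible is a triple product of three vectors of the custodial symmetry of the doublet. A moving bubble wall rotates the mass-squared matrix of the singlet exo-leptons and injects a flavor polarization, in an amount that does not depend on the wall profile. The exo-quarks convert this polarization into a bias on the exo-sphalerons. We solve the transport equations for slow walls and obtain the asymmetry in closed form. For wall speeds of $0.05$–$0.2$ and a maximal phase, two benchmarks allowed by collider searches give one to nine times the observed value, with an estimated uncertainty of a factor of two. One of them has exo-leptons near 550 GeV.

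## Introduction

The 750 GeV diphoton excess did not survive further LHC data [1]. One model written for it, however, contains a cosmological proposal that is independent of the excess. Davoudiasl, Giardino and Zhang [2] introduced an *exo-spin* group $SU(2)_e$, broken by an *exo-Higgs* doublet $\eta$, with new fermions that make $B-L$ anomalous. A first order $SU(2)_e$ transition could then leave an asymmetry that Standard Model (SM) sphalerons cannot erase.

The size of this asymmetry was not computed in Ref. [2] or in its sequel [3], which appeals to a three-generation Kobayashi–Maskawa (KM) phase. Ref. [4] later noted that it is unclear whether the setup works. The difficulty is that a single doublet provides no $CP$ phase that varies across the bubble wall.

Related models address this in various ways. Refs. [5–7] use larger scalar sectors, and Ref. [8] uses higher-dimension operators. The closest work is Ref. [4], which obtains the observed asymmetry from renormalizable couplings of one $SU(2)_R$ doublet. It needs three generations of new leptons with a KM-like phase, and relies on the quantum reflection of damped quasiparticles. Constant phases have also been used at the electroweak transition, with additional scalars and leptons [9].

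In this work we compute the asymmetry in the Lagrangian of Ref. [2], keeping only one of its three generations. There is then no exo-sector KM phase, and we show that the usual semiclassical force vanishes. A different phase survives because $\eta$ has no hypercharge. It acts on particles of thermal momentum, so its effect follows from kinetic theory and requires no knowledge of the wall shape. To our knowledge, this is the first calculation of the asymmetry in the exo-Higgs model, and the first such mechanism with one doublet, one generation and only renormalizable couplings.

Several ingredients are borrowed. Flavor oscillations at bubble walls were studied in Ref. [10], and their overdamping by gauge interactions in Ref. [11]. Flavor asymmetries are converted by unequal Yukawa rates in leptogenesis via oscillations [12]. Our diffusion equation resembles that of spontaneous baryogenesis [13], and its source and damping terms are analogous to spin pumping and spin relaxation in solids [14].

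## The Model

Under $SU(2)_e\otimes SU(3)_c\otimes SU(2)_L\otimes U(1)_Y$, the new fields are $\eta=(2,1,1,0)$ and

$$
\mathcal Q_L=(2,3,1,-\tfrac13),\quad \mathcal Q_R^{\wedge,\vee}=(1,3,1,-\tfrac13),\quad
\Lambda_R=(2,1,1,-1),\quad \Lambda_L^{\wedge,\vee}=(1,1,1,-1). \tag{1}
$$

One generation is free of gauge anomalies. It is vector-like under the SM, it has four exo-doublets, and the $SU(2)_e^2\,U(1)_Y$ coefficient is $3(-\frac13)+1=0$. An exo-sphaleron creates three $\mathcal Q_L$ and one anti-$\Lambda_R$, so it changes $B-L$ by 2.

Define $\Sigma=(\tilde\eta,\eta)$, $\Lambda_L=(\Lambda_L^\wedge,\Lambda_L^\vee)^T$ and $\mathcal D_R=(\mathcal Q_R^\wedge,\mathcal Q_R^\vee,b_R)^T$. With mixing to the third SM generation only, the fermion couplings of Ref. [2] are

$$
-\mathcal L=\bar\Lambda_R\Sigma\,Y\Lambda_L+\bar\tau_R\,\mathcal M\Lambda_L+\bar{\mathcal Q}_L\Sigma\,Y_Q\mathcal D_R+\bar q_LH\,Y_q\mathcal D_R+\text{h.c.}, \tag{2}
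$$

$$
Y=\begin{pmatrix}y_\wedge&0\\0&y_\vee\end{pmatrix},\qquad
\mathcal M=(\mathcal M_\wedge,\mathcal M_\vee),\qquad
Y_Q=\begin{pmatrix}h_\wedge&0&\xi_\wedge\\0&h_\vee&\xi_\vee\end{pmatrix},
$$

with $y_{\wedge,\vee}>0$. The portal coupling $\eta^\dagger\eta H^\dagger H$ is taken to be small and plays no role.

The bosonic Lagrangian has a global custodial symmetry $\Sigma\to\Sigma V^\dagger$, with $V\in SU(2)$. We let $\Lambda_L$ transform as a doublet under it. The couplings then define three custodial vectors,

$$
\mathcal M^\dagger\mathcal M=a^0+\mathbf a\cdot\boldsymbol\sigma,\qquad
Y^\dagger Y=\bar y^2+\boldsymbol\beta\cdot\boldsymbol\sigma,\qquad
Y_QY_Q^\dagger=q^0+\mathbf q\cdot\boldsymbol\sigma . \tag{3}
$$

$CP$ conjugates these matrices, which reflects the second component of each vector. Hence

$$
\mathbf q\cdot(\mathbf a\times\boldsymbol\beta)=\tfrac12(y_\wedge^2-y_\vee^2)\,\mathrm{Im}\big(\xi_\wedge\xi_\vee^*\mathcal M_\wedge\mathcal M_\vee^*\big) \tag{4}
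$$

is $CP$ odd. It is also invariant under field rephasings, so a single generation violates $CP$.

Let $\hat{\mathbf q}$ be a unit vector along $\pm\mathbf q$, and let $h_\pm^2$ be the eigenvalues of $Y_QY_Q^\dagger$ for $\hat{\mathbf q}\cdot\boldsymbol\sigma=\pm1$. We denote by $\mathcal Q_\pm$ the singlets that couple with strength $h_\pm$. The coupling $Y_Q$ conserves the custodial charge along $\hat{\mathbf q}$, which we call $X$. Both the scalars and $\mathcal Q_\pm$ have $X=\pm1$.

## Connection to Cosmology

**The transition.** At high temperature the exo-sector reduces to the three-dimensional $SU(2)$–Higgs theory, with parameter $x\simeq\lambda_\eta/g_e^2$. Here $\lambda_\eta$ and $g_e$ are the quartic and gauge couplings at the thermal scale. Lattice simulations find a first order transition for $x<0.098$, and no sphaleron washout inside the bubbles for $x\lesssim0.025$ [15]. The second condition was obtained for SM values of the gauge coupling and Hubble rate, which enter it only logarithmically.

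The benchmark of Ref. [2] has $x\simeq0.05$ at tree level. Since the mass of $\eta$ is no longer fixed, we can take $x=0.02$. We consider a planar wall of speed $v_w$ at $\zeta\equiv z-v_wt=0$, with $\langle\Sigma\rangle=\phi(\zeta)/\sqrt2$. The subscripts 0 and 1 refer to the symmetric phase ($\zeta>0$) and the broken phase ($\zeta<0$).

The standard $CP$-violating source is absent. The leading semiclassical force is built from $\mathrm{Im}(m^\dagger m')_{ii}$, where $m(\zeta)$ is the Dirac mass matrix and $m^\dagger m$ has been diagonalized [16]. In this model $m=A\,\hat m\,B$, with $\hat m$ constant and $A,B$ real and diagonal. For quarks, $A=\mathrm{diag}(\langle H\rangle,\phi)$ and $B=1$. For leptons, $A=\mathrm{diag}(\langle H\rangle,1)$ and $B=\mathrm{diag}(1,\phi)$. Therefore

$$
m^\dagger m'=m^\dagger(A'A^{-1})\,m+m^\dagger m\,(B^{-1}B') . \tag{5}
$$

Both terms have real diagonal elements in the mass basis. The force vanishes for any number of generations.

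**The source.** Consider instead the two singlets $\Lambda_L$. At momenta $p\sim T$ their Hamiltonian is $h=p+M^2/2p$, where

$$
M^2=\tfrac14g'^2T^2+\mathcal M^\dagger\mathcal M+\Phi\,Y^\dagger Y,\qquad \Phi=\tfrac12\phi^2+\tfrac14T^2 . \tag{6}
$$

The $T^2$ terms are the usual asymptotic thermal masses [12, 17]. The traceless part of $M^2$ is $\mathbf b\cdot\boldsymbol\sigma$, with

$$
\mathbf b(\zeta)=\mathbf a+\Phi(\zeta)\,\boldsymbol\beta . \tag{7}
$$

This vector changes direction across the wall, although all phases in the Lagrangian are constant.

For a wall much thicker than $1/T$, the flavor density matrices obey [10, 18]

$$
\partial_t\rho+\tfrac12\{\nabla_ph,\nabla\rho\}-\tfrac12\{\nabla h,\nabla_p\rho\}=\mp i[h,\rho]+C[\rho]. \tag{8}
$$

The lower sign applies to antiparticles, whose flavor indices are transposed. We take $y_{\wedge,\vee}$ small enough that $C$ is dominated by flavor-blind hypercharge interactions. To leading order in masses over $T$, it is then the same in both phases. Yukawa reactions will be added as a perturbation.

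Write $\rho=f(h)-f'(p)(\psi^0+\boldsymbol\psi\cdot\boldsymbol\sigma)$, with $f$ the Fermi function. The local equilibrium $f(h)$ solves Eq. (8) up to the term $\partial_tf(h)=f'\,\partial_tM^2/2p$. We drop the force acting on $\psi$, which is of relative order $\bar y^2\Delta\Phi/T^2$, where $\Delta\Phi=\Phi_1-\Phi_0$. Let $\boldsymbol\psi_e$ and $\boldsymbol\psi_o$ be half the sum and half the difference of $\boldsymbol\psi$ for particles and antiparticles. Then

$$
\begin{aligned}
(\partial_t+\hat p_z\partial_z+C_e)\,\boldsymbol\psi_e&=\frac{\partial_t\mathbf b}{2p}+\frac{\mathbf b\times\boldsymbol\psi_o}{p},\\
(\partial_t+\hat p_z\partial_z+C_o)\,\boldsymbol\psi_o&=\frac{\mathbf b\times\boldsymbol\psi_e}{p}.
\end{aligned}\tag{9}
$$

The linearized collision operators $C_{e,o}$ act only on momentum. They are symmetric and non-negative in the product

$$
\langle F,G\rangle=\int\!\frac{d^3p}{(2\pi)^3}\,(-f')\,FG,\qquad \chi\equiv\langle1,1\rangle=\frac{T^2}{12}.
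$$

Flavor conservation gives $C_o1=0$, while pair annihilation makes $C_e$ invertible. The only slow variable is therefore $\boldsymbol\mu=\langle1,\boldsymbol\psi_o\rangle/\chi$, which corresponds to a flavor charge density $T^2\boldsymbol\mu/3$. It satisfies

$$
\chi\,\partial_t\boldsymbol\mu+\partial_z\langle\hat p_z,\boldsymbol\psi_o\rangle=\mathbf b\times\langle p^{-1},\boldsymbol\psi_e\rangle . \tag{10}
$$

Split $\boldsymbol\psi_e=\boldsymbol\psi_w+\boldsymbol\psi_r$, driven respectively by the two terms on the right of its equation. Since $\partial_t\mathbf b=\boldsymbol\beta\,\partial_t\Phi$, the part $\boldsymbol\psi_w$ is everywhere parallel to $\boldsymbol\beta$. It follows that $\mathbf b\times\boldsymbol\psi_w=\mathbf a\times\boldsymbol\psi_w$, with a constant coefficient.

Integrating the equation for $\boldsymbol\psi_w$ over $\zeta$ removes the derivative terms and gives $C_e\int d\zeta\,\boldsymbol\psi_w=v_w\Delta\Phi\,\boldsymbol\beta/2p$. The total source in Eq. (10) is thus

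$$
\mathbf J=\frac{\gamma v_w}{2}\,\Delta\Phi\;\mathbf a\times\boldsymbol\beta=\frac{\gamma v_w}{2}\,\mathbf b_0\times\mathbf b_1,\qquad
\gamma\equiv\langle p^{-1},C_e^{-1}p^{-1}\rangle . \tag{11}
$$

This is an exact consequence of Eq. (9). It holds for any profile, and whether the wall is thin or thick compared with the mean free path.

**Diffusion.** Define $D=\langle\hat p_z,C_o^{-1}\hat p_z\rangle/\chi$ and the annihilation rate $\Gamma_a=\langle1,C_e1\rangle/\chi$. The source is spread over a length $\ell\sim\sqrt{D/\Gamma_a}$. On scales larger than $\ell$ and the wall width, Eq. (9) gives

$$
\boldsymbol\psi_o\simeq\boldsymbol\mu-C_o^{-1}\hat p_z\,\partial_z\boldsymbol\mu,\qquad
\boldsymbol\psi_r\simeq(C_e^{-1}p^{-1})\;\mathbf b\times\boldsymbol\mu .
$$

In Eq. (10), the first expression yields diffusion and the second yields the damping term $\gamma\,\mathbf b\times(\mathbf b\times\boldsymbol\mu)$.

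As a check, let a uniform $\mathbf b$ rotate slowly at angular velocity $\dot\theta$. Source and damping then cancel at $|\boldsymbol\mu|=\dot\theta/2$, as required by equilibrium in the rotating flavor frame. The density is of first order in derivatives and the divergence of the current is of second order, in agreement with Ref. [19].

Let $\hat{\mathbf n}$ be the direction of $\mathbf J$. It is orthogonal to $\boldsymbol\beta$ and to $\mathbf b(\zeta)$ at every $\zeta$, so $\boldsymbol\mu=\mu\,\hat{\mathbf n}$ is a consistent solution.

We now add the Yukawa reactions. Let $\kappa y^2T$ be the chemical relaxation rate of a singlet with coupling $y$. The matrix $\boldsymbol\mu\cdot\boldsymbol\sigma$ is then depleted at the rate $\frac12\kappa T\{Y^\dagger Y,\boldsymbol\mu\cdot\boldsymbol\sigma\}=\kappa T\bar y^2\,\boldsymbol\mu\cdot\boldsymbol\sigma$. Altogether,

$$
-v_w\mu'-D\mu''+R\,\mu=\frac{|\mathbf J|}{\chi}\,\delta(\zeta),\qquad
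R_i=\frac{\gamma|\mathbf b_i|^2}{\chi}+\kappa_i\bar y^2T . \tag{12}
$$

Set $w_i=(v_w^2+4DR_i)^{1/2}$. The bounded solution is proportional to $e^{-k\zeta}$ ahead of the wall and to $e^{k'\zeta}$ behind it. Matching the jump in $\mu'$ gives

$$
k=\frac{w_0+v_w}{2D},\qquad k'=\frac{w_1-v_w}{2D},\qquad \mu(0)=\frac{2|\mathbf J|}{\chi\,(w_0+w_1)} . \tag{13}
$$

**Transfer to the exo-quarks.** By Eq. (2), a singlet absorbed in the flavor state $|u\rangle$ passes the custodial state $Y|u\rangle$ to the scalars. Because $\hat n_3=0$, we have $Y(\hat{\mathbf n}\cdot\boldsymbol\sigma)Y^\dagger=y_\wedge y_\vee\,\hat{\mathbf n}\cdot\boldsymbol\sigma$. This is traceless, so no net $\Lambda_R$ number is produced. The charge $X$ is deposited at the rate

$$
\partial_tn_X=\kappa_0\,y_\wedge y_\vee\,\frac{T^3}{3}\,(\hat{\mathbf n}\cdot\hat{\mathbf q})\,\mu . \tag{14}
$$

The other two custodial components are charged under $U(1)_X$ and cannot bias sphalerons at linear order.

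The scalars and quarks diffuse much more slowly than $\Lambda_L$, and we treat them as local. We also neglect the return of $X$ to the singlets. Both effects are estimated in the Discussions. Ahead of the wall, every density is then proportional to $e^{-k\zeta}$, so $\partial_t\to v_wk$.

Reactions much faster than $v_wk$ are in equilibrium. These include QCD sphalerons and the top and $h_+$ Yukawa reactions. Electroweak sphalerons and the other SM Yukawa reactions are slow. We consider two regimes for the remaining couplings:

- **Case A.** The reactions due to $h_-$ and $Y_q$ are slow.
- **Case B.** The $h_-$ reaction and the $\bar q_LH\mathcal Q_+$ reaction are fast, while the $\bar q_LH\mathcal Q_-$ reaction is slow.

We measure densities in units of $T^2/6$. Let $X$ be the deposited charge, and let $N$ and $S$ be the net numbers of QCD and exo-sphaleron transitions. The chemical potentials of $q_L,t_R,H,\mathcal Q_L,\mathcal Q_\pm$ are $\mu_q,\mu_t,\mu_H,\mu_L,\mu_\pm$, and that of the $X=+1$ scalars is $\nu$.

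Each light quark flavor has chemical potentials $\pm N/3$ for its two chiralities. Likewise $\mu_{b_R}=-N/3$ and $\mu_{\Lambda_R}=-S/2$. Yukawa equilibrium, QCD sphaleron equilibrium, baryon number and hypercharge give, in that order,

$$
\begin{gathered}
\mu_t=\mu_q+\mu_H,\qquad \mu_+=\mu_L+\nu,\\
3N+2\mu_q-\mu_t+2\mu_L-\mu_+-\mu_-=0,\\
6\mu_q+3\mu_t-N+6\mu_L+3\mu_++3\mu_-=3S,\\
3\mu_q+3\mu_t+2\mu_H=0 .
\end{gathered}\tag{15}
$$

The baryon number relation was used to simplify the last line. Three further conditions close the system:

$$
\begin{aligned}
\text{A:}&\quad \mu_-=-N/3,&&6\mu_q+3\mu_t=N,&&4\nu+3\mu_+-3\mu_-=X;\\
\text{B:}&\quad \mu_-=\mu_L-\nu,&&\mu_+=\mu_q-\mu_H,&&4\nu-6\mu_L-6\mu_-=X-3S .
\end{aligned}\tag{16}
$$

The last condition in case B follows because $\bar q_LH\mathcal Q_+$ conserves custodial charge minus exo-quark number.

In case A one finds $\mu_q=5N/27$, $\mu_H=-2N/9$ and $N=27(S-4\mu_L)/92$. The condition on $X$ then gives $\mu_L=(367S-46X)/1008$.

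In case B one finds $\mu_H=-6\mu_q/5$, $N=-\mu_+/3$ and $\nu=122\mu_q/45-S/4$. The condition on $X$ gives $\mu_q=45(2X+5S)/2992$, and so $\mu_L=(633S-46X)/2992$.

Let $\Gamma_e$ be the $SU(2)_e$ Chern–Simons diffusion rate per unit volume. The net transition rate is $-(\Gamma_e/2T)(3\mu_L-\mu_{\Lambda_R})$. With $B-L=2S$, this becomes

$$
\partial_tn_{B-L}=\Gamma_w\,(c\,n_X-n_{B-L}),\qquad
\Big(c,\ \frac{\Gamma_wT^3}{\Gamma_e}\Big)=
\begin{cases}\big(\frac{92}{535},\ \frac{535}{112}\big)&\text{A},\\[4pt]
\big(\frac{276}{3395},\ \frac{10185}{2992}\big)&\text{B}.\end{cases} \tag{17}
$$

The value at the wall, $n_{B-L}=c\,n_X(0)\,\Gamma_w/(\Gamma_w+v_wk)$, is frozen inside the bubble. After the exo-fermions decay, SM sphalerons set $B=\frac{28}{79}(B-L)$ [20]. Combining Eqs. (11), (13), (14) and (17), we arrive at our main result:

$$
\boxed{\;Y_B\equiv\frac{n_B}{s}=\frac{28}{79}\,c\,\frac{T^3}{6s}\;\kappa_0\,y_\wedge y_\vee\;\frac{\Gamma_w}{\Gamma_w+v_wk}\;G,\qquad
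G=\frac{4D\gamma}{\chi}\,\frac{\Delta\Phi\;\hat{\mathbf q}\cdot(\mathbf a\times\boldsymbol\beta)}{(w_0+w_1)(w_0+v_w)}\;} \tag{18}
$$

Here $s=63.5\,T^3$ is the entropy density for $g_*=144.75$.

The asymmetry is proportional to the invariant (4). Since $w_i^2>4D\gamma|\mathbf b_i|^2/\chi$, we have $|G|<1$. When the $\gamma$ terms dominate $w_{0,1}$,

$$
G\to\frac{\hat{\mathbf q}\cdot(\mathbf b_0\times\mathbf b_1)}{|\mathbf b_0|\,(|\mathbf b_0|+|\mathbf b_1|)} . \tag{19}
$$

If also $\Gamma_w\gg v_wk$, then $v_w$, $D$, $\gamma$ and $\Gamma_e$ all drop out of $Y_B$. The only rate left is $\kappa_0$, which is perturbative.

## Asymmetry and parameters

We now evaluate Eq. (18) for $g_e=1$ and $\alpha'=g'^2/4\pi=0.011$.

The Yukawa rate can be taken from the calculation for right-handed electrons in Ref. [17]. The $SU(2)$ term of its Eq. (4.17) gives

$$
\kappa_0=\frac{9g_e^2}{1024\pi}\Big(3.52+\ln\frac1{3g_e^2}\Big)\simeq0.007 . \tag{20}
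$$

The omitted hypercharge, quark and collinear channels increase this value. We set $\kappa_1=\kappa_0$, since $\kappa_1$ enters only a subdominant part of $w_1$.

For $\gamma$, the Cauchy–Schwarz inequality and $\langle1,p^{-1}\rangle=T\ln2/2\pi^2$ give

$$
\frac\gamma\chi\ \ge\ \frac{\langle1,p^{-1}\rangle^2}{\chi^2\,\Gamma_a}=\Big(\frac{6\ln2}{\pi^2}\Big)^2\frac1{T^2\Gamma_a}. \tag{21}
$$

Since $|G|$ grows with $\gamma$, we use this lower bound.

The annihilation rate is $\Gamma_a=24W/T^3$. Here $W$ is the equilibrium rate per unit volume for one flavor, with annihilation into the other flavor counted twice. For a cross section $\sigma\propto1/\hat s$, and without final-state statistics, $W=\frac12\sigma\hat s\,(T^2/24)^2$.

Hypercharge exchange has $\sigma\hat s=\frac{4\pi}3\alpha'^2\big(10+\frac14+\frac43+2+2\big)$. The five terms count the SM fermions, $H$, the exo-quarks, $\Lambda_R$ and the other $\Lambda_L$. Annihilation into two hypercharge bosons has $\sigma\hat s=4\pi\alpha'^2\ln(1/g'^2)$ at leading logarithm, with a Bose enhancement of $(3/2)^2$. Thus

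$$
\Gamma_a\simeq\pi\alpha'^2T\Big(\frac{187}{432}+\frac3{16}\ln\frac1{g'^2}\Big)\simeq3\times10^{-4}\,T . \tag{22}
$$

To allow for non-logarithmic terms we adopt $\Gamma_a=5\times10^{-4}\,T$, so that $\gamma/\chi=355/T^3$.

The SM estimate for right-handed leptons is $D\simeq380/T$ [21]. The exo-fermions increase the charge-weighted number of scatterers by about 1.5, so we use $D=250/T$. For the exo-sphalerons we use the SM lattice form $\Gamma_e=18\,(g_e^2/4\pi)^5T^4$ [22].

Ref. [15] finds $\phi/T_c=1.33$ at $x=0.025$ for the SM gauge coupling. The leading-order scaling $\phi/T_c\propto g_e/x$ then gives $\phi\simeq2.6\,T_c$ for our couplings. Allowing for supercooling, we take $\Delta\Phi=4T^2$.

Our exo-lepton benchmark is

$$
y_\wedge=0.052,\quad y_\vee=0.049,\quad \mathcal M_\wedge=0.0107\,T,\quad \mathcal M_\vee=0.0282\,T . \tag{23}
$$

This gives $\mathbf b_{0,1}=3.0\times10^{-4}\,T^2\,(1,0,\mp1)$, so the wall turns $\mathbf b$ through a right angle. It also gives $4D\gamma|\mathbf b_i|^2/\chi=0.065$ and $4D\kappa_i\bar y^2T=0.018$. Table I lists the results for the maximal phase, $\hat{\mathbf q}=\hat{\mathbf n}$.

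| $v_w$ | $G$ | $v_wk/T$ | $Y_B$, case A | $Y_B$, case B |
|---|---|---|---|---|
| 0.05 | 0.33 | $3.4\times10^{-5}$ | $8.2\times10^{-10}$ | $3.7\times10^{-10}$ |
| 0.1 | 0.26 | $8.1\times10^{-5}$ | $5.8\times10^{-10}$ | $2.5\times10^{-10}$ |
| 0.2 | 0.17 | $2.2\times10^{-4}$ | $2.7\times10^{-10}$ | $1.1\times10^{-10}$ |

*Table I. Eq. (18) evaluated at the benchmark (23).*

The measured value is $Y_B=0.87\times10^{-10}$ [23]. At $v_w=0.1$ it is reproduced for $\hat{\mathbf q}\cdot\hat{\mathbf n}\simeq0.15$ in case A and $0.35$ in case B. The dependence on the least certain input is mild: halving $\gamma$ lowers $Y_B$ by about 25%.

The classification of reactions can now be checked against $v_wk\sim10^{-4}\,T$. A quark Yukawa coupling $h$ equilibrates at a rate of order $0.02\,h^2T$. Hence $h\gtrsim0.2$ is fast, while $h\lesssim0.02$, which includes the bottom quark, is slow. QCD sphalerons relax chirality at a few times $10^{-3}\,T$ [24], and electroweak sphalerons act at a few times $10^{-6}\,T$. Cases A and B are therefore both open regions of parameter space.

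## Predictions

Eq. (18) involves only dimensionless ratios, so it does not fix the zero-temperature vev $v_\eta$. Collider searches bound $v_\eta$ from below. Table II gives a tree-level spectrum for each case. The transition occurs at $T\simeq(0.2\text{–}0.3)\,v_\eta$.

| | Case A | Case B |
|---|---|---|
| $v_\eta$ | 120 TeV | 15 TeV |
| $h_+,\ h_-$ | 0.4, 0.02 | 0.2, 0.4 |
| $\bar q_LH\mathcal Q_+$ coupling | $10^{-3}$ | 0.2 |
| $\bar q_LH\mathcal Q_-$ coupling | $10^{-3}$ | $\lesssim0.02$ |
| Exo-quark masses | 34 TeV, 1.7 TeV | 2.1 TeV, 4.2 TeV |
| Exo-lepton masses | about 4.3 TeV | about 0.55 TeV |
| Exo-Higgs mass | 24 TeV | 3 TeV |
| Exo-vector mass | 60 TeV | 7.5 TeV |

*Table II. Spectra that realize the benchmark (23).*

Pair-production searches exclude vector-like quarks of charge $-1/3$ up to about 1.5 TeV, and singlet leptons coupled to the $\tau$ between 125 and 150 GeV [25]. Both spectra lie above these limits. In case B the $b_L$ mixing angle is $0.016$, which shifts the $Zb_Lb_L$ coupling by only about $10^{-4}$. The exo-leptons mix with the $\tau$ alone, so lepton flavor is conserved.

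The characteristic signal is a pair of charged leptons of similar mass, far below the exo-vector bosons. They are produced by the Drell–Yan process and decay to $\tau H$, $\tau Z$ and $\nu W$. Both are essential to the mechanism, since Eq. (18) is proportional to $y_\wedge y_\vee(y_\wedge^2-y_\vee^2)$. In case B the heavier exo-quark can decay to the lighter one and an exo-lepton pair through a virtual exo-vector.

The invariant (4) contains both exo-quark and exo-lepton couplings. An electron electric dipole moment therefore needs two closed fermion loops, and at least three loops in all. Dimensional analysis suggests $d_e\lesssim e\,m_e/[(16\pi^2)^3v_\eta^2]\sim10^{-32}\,e$ cm in case B. The present limit is $4.1\times10^{-30}\,e$ cm [26].

## Discussions

Eq. (18) is a leading-order result. At $v_w=0.1$, the approximations behind it have the following sizes.

1. The diffusion equation requires $\gamma|\mathbf b|^2/\chi\Gamma_a$ and $k\ell$ to be small. They are about $0.13$ and $0.6$.
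2. Hypercharge dominates the collision operator if $\kappa\bar y^2T/\Gamma_a$ is small. It is about $0.04$.
3. The return of $X$ to the singlets is of relative size $(2\nu/X)\,\kappa\bar y^2T/v_wk\lesssim0.07$.
4. Chirality flips induced by $\mathcal M$ occur at a rate of order $\alpha'|\mathbf a|/T$, below a tenth of $R$.
5. Rescaling the $SU(2)$ result of Ref. [21] to $g_e=1$ gives a diffusion constant $D_X\lesssim40/T$ for $X$, so $D_Xk/v_w\lesssim0.3$. Including it in Eq. (14) multiplies $n_X(0)$ by $1+k/(k'+v_w/D_X)$, which increases the yield.

The least small parameter is $k\ell$, and it can be reduced. Halving $v_w$, $\mathbf b$, $\bar y$ and $h_-$ together leaves $G$ unchanged and gives $k\ell\simeq0.3$. Case A then still yields $Y_B\simeq1.7\times10^{-10}$, twice the observed value. Taking these effects and the approximate transport coefficients together, we estimate that Table I is accurate to about a factor of two.

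We have not computed the wall speed. A leading-logarithm analysis of gauge boson friction in the one-doublet electroweak theory finds $v_w\sim0.01$–$0.1$ [27], while an earlier fluid treatment found values near $0.4$ [28]. The source (11) remains valid for faster walls. Above $v_w\simeq0.2$, however, Eq. (12) should be replaced by a full solution of Eq. (9). The same is true for exo-lepton splittings large enough that the flavor oscillations are no longer overdamped.

The small Yukawa couplings that make the calculation tractable also raise $v_\eta$ well above the value in Ref. [2]. In our benchmarks the exo-Higgs and the exo-vectors are beyond the reach of the LHC, and the lighter exo-fermions are the accessible states.

## Conclusions

We have shown that the exo-Higgs model can account for the baryon asymmetry when its bubble walls are slow, a question left open in Refs. [2–4]. The original Lagrangian suffices, with one generation of exo-fermions in place of three.

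The semiclassical force vanishes in this model. The asymmetry comes from a custodial triple product, which combines the exo-lepton mixing mass with the Yukawa couplings of the exo-leptons and exo-quarks. The resulting source is independent of the wall profile, and the asymmetry takes the closed form of Eq. (18). The observed value is reached without a second doublet, higher-dimension operators or a KM phase, for spectra consistent with present searches.

## References

[1] CMS Collaboration, arXiv:1609.02507; ATLAS Collaboration, arXiv:1707.04147.

[2] H. Davoudiasl, P. P. Giardino and C. Zhang, Phys. Rev. D **94**, 015006 (2016), arXiv:1605.00037.

[3] H. Davoudiasl, P. P. Giardino and C. Zhang, arXiv:1612.05639.

[4] K. Fujikura, K. Harigaya, Y. Nakai and I. R. Wang, JHEP **07** (2021) 224, arXiv:2103.05005.

[5] J. Shu, T. M. P. Tait and C. E. M. Wagner, Phys. Rev. D **75**, 063510 (2007), hep-ph/0610375.

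[6] B. Fornal, Y. Shirman, T. M. P. Tait and J. R. West, arXiv:1703.00199.

[7] E. Hall, T. Konstandin, R. McGehee, H. Murayama and G. Servant, JHEP **04** (2020) 042, arXiv:1910.08068.

[8] K. Harigaya and I. R. Wang, arXiv:2210.16207.

[9] P. Hernández and N. Rius, hep-ph/9611227; L. J. Hall, H. Murayama and G. Perez, hep-ph/0504248; E. Fernández-Martínez, J. López-Pavón, T. Ota and S. Rosauro-Alcaraz, arXiv:2007.11008.

[10] T. Konstandin, T. Prokopec and M. G. Schmidt, hep-ph/0410135; V. Cirigliano, C. Lee, M. J. Ramsey-Musolf and S. Tulin, arXiv:0912.3523; V. Cirigliano, C. Lee and S. Tulin, arXiv:1106.0747.

[11] M. Beneke, B. Garbrecht, C. Fidler, M. Herranen and P. Schwaller, arXiv:1007.4783.

[12] E. K. Akhmedov, V. A. Rubakov and A. Yu. Smirnov, hep-ph/9803255; T. Asaka and M. Shaposhnikov, hep-ph/0505013.

[13] A. G. Cohen, D. B. Kaplan and A. E. Nelson, hep-ph/9406345.

[14] Y. Tserkovnyak, A. Brataas and G. E. W. Bauer, Phys. Rev. Lett. **88**, 117601 (2002); M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State **13**, 3023 (1972).

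[15] J. Annala, K. Rummukainen and T. V. I. Tenkanen, arXiv:2506.04939, and references therein.

[16] K. Kainulainen, T. Prokopec, M. G. Schmidt and S. Weinstock, hep-ph/0105295; S. Bruggisser, T. Konstandin and G. Servant, arXiv:1706.08534.

[17] D. Bödeker and D. Schröder, arXiv:1902.07220.

[18] G. Sigl and G. Raffelt, Nucl. Phys. B **406**, 423 (1993).

[19] M. Postma, J. van de Vis and G. White, arXiv:2206.01120; K. Ning, arXiv:2611.38991.

[20] J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).

[21] M. Joyce, T. Prokopec and N. Turok, hep-ph/9410281.

[22] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[23] Planck Collaboration, arXiv:1807.06209.

[24] G. D. Moore and M. Tassler, arXiv:1011.1167.

[25] CMS Collaboration, arXiv:2209.07327 and arXiv:2202.08676.

[26] T. S. Roussy *et al.*, arXiv:2212.11841.

[27] G. D. Moore, hep-ph/0001274.

[28] G. D. Moore and T. Prokopec, hep-ph/9506475.
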